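\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\sdp}{\operatorname{sdp}}
\newcommand{\diag}{\operatorname{diag}}

\title{Width-independent equivalence of robustification and semidefinite regularization in deep and recurrent networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a linear model, the worst-case loss under bounded perturbations of the data is the nominal loss plus a norm of the coefficients. For a deep network, the corresponding penalty is the largest norm of the Jacobian over all activation patterns. This penalty is hard to compute, and it is commonly replaced by a semidefinite bound (LipSDP) whose accuracy has been understood only for one hidden layer. We settle the question of whether the bound has a width-independent guarantee at every depth. Specifically,
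\begin{enumerate}
\item[(a)] For a scalar-output ReLU network with $L$ hidden layers, the bound exceeds the exact penalty by a factor of at most $(K_G+\frac12)^L<2.29^L$, where $K_G$ is Grothendieck's constant. Similar guarantees hold for all slope-restricted activations, vector outputs and skip connections.
\item[(b)] The exponential dependence on $L$ is necessary, both for this bound and, unless $\mathrm{P}=\mathrm{NP}$, for every polynomial-time algorithm. For symmetric slope intervals and scalar outputs we find the worst-case factor exactly.
\item[(c)] For recurrent networks, the semidefinite stability test determines the worst-case growth rate within a universal constant factor.
\end{enumerate}
\end{abstract}

\section{Introduction}

Penalties on the size of a model are closely tied to protection against adversarial data. In linear regression the tie is often exact: the worst-case loss over a ball of perturbations equals the nominal loss plus a norm of the coefficients \cite{EL,XCM}. Bertsimas and Copenhaver \cite{BC} characterize when this happens. Their argument rests on an explicit worst-case perturbation of rank one, which reads off the size of the vector it acts on and redirects it wherever the adversary likes.

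For neural networks, the role of the norm is played by a Lipschitz constant \cite{Sz}. The best constant that depends only on the weights is the maximum, over all activation patterns, of the norm of the Jacobian. It is studied in \cite{VS,LRC,WPJ} and is called the \emph{formal global Lipschitz constant} in \cite{WPJ}. Since it is hard to compute, one uses upper bounds, and a standard choice is the semidefinite program LipSDP of Fazlyab, Robey, Hassani, Morari and Pappas \cite{LipSDP}; see also \cite{RSL}.

How much does this substitution lose? Wang, Prakriya and Jha \cite{WPJ} answer the question for one hidden layer and a scalar output. The loss is then at most $\sqrt{\pi/2}$ for $\ell_2$ perturbations, and at most Grothendieck's constant $K_G$ for $\ell_\infty$ perturbations. Deeper networks are left without a guarantee. To our knowledge, no width-independent guarantee has been proved for LipSDP, or for any other polynomial-time method, even with two hidden layers. There is a visible obstacle: with two hidden layers the problem is trilinear, and Grothendieck's inequality fails for general trilinear forms \cite{PG}.

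We overcome the obstacle by applying Grothendieck's inequality one layer at a time. Our contributions are as follows.
\begin{enumerate}
\item We prove that the semidefinite bound loses at most a constant factor per layer, whatever the widths and the weights (Theorem~\ref{thm:main}). For one hidden layer this recovers the constants of \cite{WPJ}.
\item We show that the bound can lose $K_G$ in each further layer, which matches our guarantee when the slope interval is symmetric (Theorem~\ref{thm:sharp}). No polynomial-time algorithm avoids a constant loss per layer unless $\mathrm{P}=\mathrm{NP}$ (Theorem~\ref{thm:hard}).
\item We obtain a constant-factor approximation of the worst-case growth rate of a recurrent network, and more generally of a linear system with time-varying diagonal uncertainty (Theorem~\ref{thm:rec}).
\end{enumerate}

Section 2 sets up the robust problem for feedforward networks and gives the upper and lower bounds. Section 3 treats recurrent networks, and Section 4 concludes. Appendix A contains two duality arguments, and Appendix B contains the extremal example.

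\section{A robust perspective of deep networks}

\subsection{Norms and Grothendieck's inequality}

We write $V'$ for the transpose of a matrix $V$, $V_i$ for its $i$th row, and $\|V\|_F$ for its Frobenius norm, and we put $\langle V,W\rangle=\operatorname{Tr}(V'W)$. The norm induced by $\ell_p$ and $\ell_q$ is $\|V\|_{p\to q}$. Unmarked vector norms are Euclidean, and $\sign(0)=1$.

We recall the following identity \cite[Theorem 1]{BC}. If $g$ is a nonzero seminorm and $h$ is a norm, then
\begin{equation}\label{eq:BC}
\max_{\Delta:\; g(\Delta\,\cdot)\le\lambda h(\cdot)} g(z+\Delta w)=g(z)+\lambda h(w).
\end{equation}
The maximum is attained at a matrix $\lambda uv'$, where $v$ has dual norm one, $v'w=h(w)$, and $g(u)=1$. Every direction $u$ is available to the adversary, and so only the size of $w$ matters.

For a real matrix $G$, let
$$\sdp(G)=\max\Big\{\sum_a\|(GQ)_a\| : \text{every row of $Q$ has norm at most }1\Big\},$$
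where $Q$ may have any number of columns. Grothendieck's inequality states that
$$K_G:=\sup_{G\ne0}\frac{\sdp(G)}{\|G\|_{\infty\to1}}$$
is finite. It is known that $1.67<K_G<1.79$; see \cite{Pisier}. We use the inequality in a standard dual form.

\begin{lemma}\label{lem:groth}
Let $a_1,\dots,a_m$ and $t_1,\dots,t_k$ lie in the unit ball of $\R^d$. There are random vectors $\epsilon\in\{\pm1\}^m$ and $s\in\{\pm1\}^k$ with $\E s=0$ and $\E[\epsilon_is_l]=\langle a_i,t_l\rangle/K_G$ for all $i,l$.
\end{lemma}

\begin{proof}
Suppose that the matrix $(\langle a_i,t_l\rangle/K_G)_{il}$ lies outside the convex hull of the sign matrices $\epsilon s'$. A separating hyperplane then gives a matrix $G$ with $\sdp(G)>K_G\|G\|_{\infty\to1}$, which is impossible. To obtain $\E s=0$, multiply $\epsilon$ and $s$ by a common independent random sign.
\end{proof}

We also use the fact that a standard Gaussian vector $g$ and a unit vector $t$ satisfy
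\begin{equation}\label{eq:gauss}
\E[g\,\sign\langle t,g\rangle]=\sqrt{2/\pi}\;t.
\end{equation}

\subsection{Uncertain networks}

Fix $\alpha<\beta$. Let $\phi:\R\to\R$ have all of its difference quotients in $[\alpha,\beta]$, and let it act on vectors entrywise. A \emph{network with $L$ layers} is the map $f(x)=v_L$ given by
\begin{equation}\label{eq:net}
v_0=x,\qquad v_j=E_jv_{j-1}+F_j\,\phi(C_jv_{j-1}+b_j),\qquad j=1,\dots,L.
\end{equation}
The dimensions are arbitrary. Skip connections are covered, because $E_j$ can carry earlier signals forward.

The network is \emph{plain} if every $E_j$ is zero. It is then the usual multilayer perceptron with $L$ hidden layers and weights $W_0=C_1$, $W_j=C_{j+1}F_j$ for $0<j<L$, and $W_L=F_L$.

Let $\mu=(\alpha+\beta)/2$ and $r=(\beta-\alpha)/2$, and let $\U$ denote the diagonal matrices with entries in $[-1,1]$. Put
$$A_j=E_j+\mu F_jC_j,\qquad B_j=rF_j,\qquad M_j(\Delta)=A_j+B_j\Delta C_j.$$
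For $p\in\{2,\infty\}$, the formal global Lipschitz constant is
$$\Gamma_p=\max_{\Delta_1,\dots,\Delta_L\in\U}\|M_L(\Delta_L)\cdots M_1(\Delta_1)\|_{p\to2}.$$
Among penalties that depend only on the weights, it is the one that robustification calls for.

\begin{proposition}\label{prop:exact}
For all biases, inputs $x$, targets $\eta$ and radii $\lambda>0$,
\begin{equation}\label{eq:rob}
\max_{\|\delta\|_p\le\lambda}\|\eta-f(x+\delta)\|\le\|\eta-f(x)\|+\lambda\Gamma_p.
\end{equation}
Suppose that $\phi(s)=\max(\alpha s,\beta s)$, as for the ReLU. Then for every $x$ and $\lambda$ there are biases for which equality holds at $\eta=f(x)$. If the output is scalar, equality then holds for every $\eta$.
\end{proposition}

\begin{proof}
By the bound on the difference quotients, $f(x+\delta)-f(x)=M_L(\Delta_L)\cdots M_1(\Delta_1)\delta$ for some $\Delta_j\in\U$. This gives \eqref{eq:rob}.

The norm defining $\Gamma_p$ is convex in each diagonal entry, so the maximum is attained with all entries equal to $\pm1$. Choose $b_1,\dots,b_L$ in turn, with entries so large in absolute value that each pre-activation has the corresponding sign throughout the ball of radius $\lambda$ about $x$. On that ball $f$ is affine, and its linear part has norm $\Gamma_p$. This gives equality at $\eta=f(x)$. For a scalar output, equality for every $\eta$ is \eqref{eq:BC} with one data point.
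\end{proof}

We now describe the tractable substitute. Treat $x,u_1,\dots,u_L$ as free vectors, and define
$$v_0=x,\qquad y_j=C_jv_{j-1},\qquad v_j=A_jv_{j-1}+B_ju_j.$$
Consider multipliers $\tau_{ji}\ge0$ and $\nu_i$ such that
\begin{equation}\label{eq:lmi}
\|v_L\|^2+\sum_{j,i}\tau_{ji}\,(y_{ji}^2-u_{ji}^2)\le\sum_i\nu_ix_i^2\qquad\text{for all }x,u_1,\dots,u_L.
\end{equation}
This is a linear matrix inequality in $(\tau,\nu)$. Taking $u=0$ shows that it forces $\nu\ge0$. We define
$$S_2=\inf\Big(\max_i\nu_i\Big)^{1/2},\qquad S_\infty=\inf\Big(\sum_i\nu_i\Big)^{1/2},$$
with both infima subject to \eqref{eq:lmi}.

The substitution $z=\mu y+ru$ gives $r^2(y^2-u^2)=(z-\alpha y)(\beta y-z)$. For a plain network, $S_2$ is therefore LipSDP with one multiplier per neuron \cite{LipSDP}. The quantity $S_\infty$ is its $\ell_\infty$ counterpart, of the kind used in \cite{RSL,WPJ}.

The bound $S_p$ is itself the exact value of a robust problem. A \emph{lifted trajectory} consists of matrices with a common number $d$ of columns such that
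$$V_0=X,\qquad Y^j=C_jV_{j-1},\qquad V_j=A_jV_{j-1}+B_jU^j,\qquad \|U^j_i\|\le\|Y^j_i\|\ \text{ for all }j,i.$$
Here $V_j$ is the state after layer $j$, and $U^j_i$, $Y^j_i$ are rows. The trajectory is \emph{normalized} if $\|X\|_F\le1$ when $p=2$, and if every row of $X$ has norm at most $1$ when $p=\infty$.

\begin{proposition}\label{prop:lift}
$S_p$ is the maximum of $\|V_L\|_F$ over normalized lifted trajectories. In particular, taking $d=1$ gives $\Gamma_p\le S_p$.
\end{proposition}

The proof is semidefinite duality and appears in Appendix A. By the rank-one construction behind \eqref{eq:BC}, the condition $\|U^j_i\|\le\|Y^j_i\|$ holds exactly when $U^j_i=Y^j_i\Delta$ for some $d\times d$ contraction $\Delta$. Thus $S_p$ protects against an adversary whose slopes are matrices, whereas $\Gamma_p$ protects against one whose slopes are numbers.

\subsubsection*{Relation to multilinear optimization}

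Computing $\Gamma_p$ amounts to maximizing a multilinear form whose order grows with $L$. General approximation algorithms for such forms lose a power of the dimension \cite{HLZ}. In the bilinear case, Grothendieck's inequality gives a constant factor \cite{AN}. The forms arising from networks are special, because each layer interacts with the next only through linear maps and diagonal multipliers.

Two earlier ideas are close to ours. Krivine \cite{Krivine} showed that an operator between Banach lattices extends to Hilbert-space-valued vectors with a loss of at most $K_G$. When $A_j=0$, our inductive step is essentially a probabilistic form of that theorem. The splitting of each activation into a multiple of the identity and a nonexpansive part is used by Combettes and Pesquet \cite{CP} to derive Lipschitz upper bounds.

\subsubsection*{Relation to other Lipschitz constants}

For particular biases some activation patterns may never occur, and the Lipschitz constant of $f$ may be far below $\Gamma_p$. Approximating that constant is a different problem, with strong hardness results of its own \cite{JD}. We make no claim about it. LipSDP does not see the biases, and so Proposition~\ref{prop:exact} identifies $\Gamma_p$ as the appropriate benchmark for it.

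\subsection{Equivalence up to a constant per layer}

Define
$$\kappa=\frac{|\mu|}{|\mu|+r}\ \text{ for plain networks},\qquad \kappa=1\ \text{ in general}.$$
For plain networks, $\kappa=0$ when $\alpha=-\beta$, and $\kappa=\frac12$ when $\alpha=0$. The latter case covers the ReLU, the sigmoid and $\tanh$. We use only the following property of $\kappa$:
\begin{equation}\label{eq:kappa}
A_j=\kappa\,M_j(\Delta^0)\quad\text{for some }\Delta^0\in\U.
\end{equation}
For plain networks take $\Delta^0=\sign(\mu)I$, and otherwise take $\Delta^0=0$.

\begin{theorem}\label{thm:main}
Let $\gamma_2=\sqrt{\pi/2}$ and $\gamma_\infty=K_G$. Consider any network with $L$ layers and any $p\in\{2,\infty\}$.
\begin{enumerate}
\item[(a)] If the output is scalar, then $\Gamma_p\le S_p\le\gamma_p\,(K_G+\kappa)^{L-1}\,\Gamma_p$.
\item[(b)] For outputs of any dimension, $\Gamma_p\le S_p\le\gamma_p\,(\sqrt{\pi/2}+\kappa)\,(K_G+\kappa)^{L-1}\,\Gamma_p$.
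\end{enumerate}
\end{theorem}

The proof follows a lifted trajectory with a random ordinary one. We do not round all layers at once, which is where trilinear forms cause trouble. Instead we maintain a correlation between the current state and a vector of auxiliary signs, and we allow those signs to be replaced at each layer.

Let $T$ be a matrix whose rows are unit vectors. We say that an integrable random vector $v$ and a random sign vector $s$ \emph{represent $V$ at strength $\theta>0$} if
\begin{equation}\label{eq:rep}
\E[vs']=\theta\,VT'.
\end{equation}

\begin{lemma}\label{lem:step}
Consider one layer $M(\Delta)=A+B\Delta C$ satisfying \eqref{eq:kappa}, and let $(v,s)$ represent $V$ at strength $\theta$. Put $Y=CV$ and $y=Cv$. Suppose that each nonzero row of $Y$ is a positive multiple of a row of $T$, and that $\|U_i\|\le\|Y_i\|$ for all $i$.
\begin{enumerate}
\item[(a)] There are deterministic row vectors $a_i$ of norm at most $1$ with $\E|y_i|\cdot a_i=\theta U_i$.
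\item[(b)] After enlarging the probability space, there are a random $\Delta\in\U$ and a random sign vector $s^+$ such that $(M(\Delta)v,s^+)$ represents $AV+BU$ at strength $\theta/(K_G+\kappa)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $Y_i=0$, then $U_i=0$ and we take $a_i=0$. Otherwise choose $l$ with $T_l=Y_i/\|Y_i\|$. Multiplying \eqref{eq:rep} by $C$ gives
$$\E|y_i|\ge\E[y_is_l]=\theta\langle Y_i,T_l\rangle=\theta\|Y_i\|\ge\theta\|U_i\|,$$
and we take $a_i=\theta U_i/\E|y_i|$.

(b) Apply Lemma~\ref{lem:groth} to the vectors $a_i$ and the rows of $T$. This gives signs $(\epsilon,\tilde s)$, which we take to be independent of $(v,s)$. Define
$$\tilde\Delta=\diag\big(\epsilon_i\sign(y_i)\big).$$
Each entry resembles the rank-one perturbation of \eqref{eq:BC} in dimension one: $\sign(y_i)$ extracts the size of $y_i$, and $\epsilon_i$ supplies a new direction. Hence $(\tilde\Delta Cv)_i=\epsilon_i|y_i|$, and by independence
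$$\E\big[\epsilon_i|y_i|\,\tilde s_l\big]=\E|y_i|\,\frac{\langle a_i,T_l\rangle}{K_G}=\frac{\theta}{K_G}\langle U_i,T_l\rangle.$$
Moreover $\E[Av\tilde s']=0$, because $\tilde s$ is centered and independent of $v$. Therefore
\begin{equation}\label{eq:fresh}
K_G\,\E[M(\tilde\Delta)v\,\tilde s']=\theta\,BUT'.
\end{equation}
On the other hand, \eqref{eq:kappa} and \eqref{eq:rep} give
\begin{equation}\label{eq:keep}
\kappa\,\E[M(\Delta^0)v\,s']=\theta\,AVT'.
\end{equation}
Using an independent coin, let $(\Delta,s^+)$ be $(\tilde\Delta,\tilde s)$ with probability $K_G/(K_G+\kappa)$ and $(\Delta^0,s)$ otherwise. Adding \eqref{eq:fresh} and \eqref{eq:keep} proves the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $S_p>0$. By Proposition~\ref{prop:lift}, there is a normalized lifted trajectory with $\|V_L\|_F=S_p$. Let the rows of $T$ be the normalizations of all nonzero rows of $Y^1,\dots,Y^L$ and $V_L$.

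\emph{The input.} We first find $(x,s)$ representing $X$ at strength $1/\gamma_p$, with $\E\|x\|_p\le1$. For $p=\infty$, apply Lemma~\ref{lem:groth} to the rows of $X$ and of $T$, and put $x=\epsilon$. For $p=2$, take a standard Gaussian vector $g$ and put $x=Xg$ and $s_l=\sign\langle T_l,g\rangle$. Then \eqref{eq:gauss} gives the representation, and $\E\|x\|\le\|X\|_F\le1$.

\emph{The first $L-1$ layers.} Apply Lemma~\ref{lem:step}(b) to these layers in order. We obtain a random vector $v=M_{L-1}(\Delta_{L-1})\cdots M_1(\Delta_1)x$ and signs, again called $s$, which represent $V:=V_{L-1}$ at strength
$$\theta=\gamma_p^{-1}(K_G+\kappa)^{-(L-1)}.$$
From now on we omit the layer index $L$ from $A,B,C,M,U$. We put $y=Cv$ and take the vectors $a_i$ from Lemma~\ref{lem:step}(a). By the definition of $\Gamma_p$, every outcome satisfies
\begin{equation}\label{eq:pointwise}
\|M(\Delta)v\|\le\Gamma_p\|x\|_p\qquad\text{for all }\Delta\in\U.
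\end{equation}

\emph{The last layer, part (a).} Here $V_L$ is a single row. Choose $l$ with $T_l=V_L/S_p$, and let
$$\Delta=\diag\big(s_l\langle a_i,T_l\rangle\sign(y_i)\big)\in\U.$$
Since $s_l^2=1$,
$$\E[s_lM(\Delta)v]=\theta\langle AV,T_l\rangle+\sum_iB_{1i}\,\E|y_i|\,\langle a_i,T_l\rangle=\theta\langle AV+BU,T_l\rangle=\theta S_p.$$
By \eqref{eq:pointwise}, the left side is at most $\Gamma_p$. This proves (a).

\emph{The last layer, part (b).} Put $\Xi=V_L/S_p$, so that $\|\Xi\|_F=1$ and
$$S_p=\langle\Xi,AV\rangle+\langle\Xi,BU\rangle.$$
We bound the two terms separately.

For the first term, let $\xi_k=\|\Xi_k\|s_{l(k)}$, where $T_{l(k)}=\Xi_k/\|\Xi_k\|$, and let $\xi_k=0$ if $\Xi_k=0$. Then $\|\xi\|=1$. By \eqref{eq:rep}, \eqref{eq:kappa} and \eqref{eq:pointwise},
$$\theta\langle\Xi,AV\rangle=\E[\xi'Av]=\kappa\,\E[\xi'M(\Delta^0)v]\le\kappa\,\Gamma_p.$$

For the second term, take a new independent standard Gaussian vector $g$, and put
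$$\zeta=\Xi g,\qquad \Delta=\diag\big(\|a_i\|\,\sign\langle a_i,g\rangle\,\sign(y_i)\big)\in\U.$$
Then $\E[\zeta'Av]=0$, and \eqref{eq:gauss} gives
$$\E[\zeta'M(\Delta)v]=\sqrt{2/\pi}\,\sum_i\E|y_i|\,\langle(B'\Xi)_i,a_i\rangle=\sqrt{2/\pi}\;\theta\,\langle\Xi,BU\rangle.$$
The left side is at most $\Gamma_p\,\E\|\zeta\|\,\E\|x\|_p\le\Gamma_p$. Adding the two bounds yields $\theta S_p\le(\kappa+\sqrt{\pi/2})\Gamma_p$.
\end{proof}

\begin{example}
For a scalar-output ReLU network with two hidden layers of any widths, $S_2\le2.88\,\Gamma_2$ and $S_\infty\le4.1\,\Gamma_\infty$.
\end{example}

Theorem~\ref{thm:main} also bears on a much simpler regularizer, the product of the spectral norms of the weights \cite{Sz}. For given weights this product can be arbitrarily larger than $\Gamma_2$. Up to a factor depending only on the depth, the discrepancy comes entirely from the scaling of the neurons.

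\begin{corollary}\label{cor:prod}
For a plain ReLU network, let
$$\Pi=\inf\ \prod_{j=0}^{L}\|D_{j+1}W_jD_j^{-1}\|_{2\to2},$$
where $D_0$ and $D_{L+1}$ are identity matrices and the infimum is over positive diagonal $D_1,\dots,D_L$. Then $\Gamma_2\le\Pi\le c_L\Gamma_2$, with $c_L=\frac\pi2\,2^LK_G^{L-1}$. Consequently, for every loss $\ell$ that depends only on the function $f$, and every $\lambda>0$,
$$\inf\big(\ell(f)+\lambda\Gamma_2\big)\le\inf\Big(\ell(f)+\lambda\prod_j\|W_j\|_{2\to2}\Big)\le\inf\big(\ell(f)+\lambda c_L\Gamma_2\big),$$
where the infima run over all weights and biases of a fixed architecture.
\end{corollary}

\begin{proof}
Diagonal matrices commute, so $\Gamma_2\le\Pi$. Let $\bar\Gamma$ and $\bar S$ be the values of $\Gamma_2$ and $S_2$ for the same weights and the slope interval $[-1,1]$. Each matrix in $\U$ is a difference of two diagonal matrices with entries in $[0,1]$, so $\bar\Gamma\le2^L\Gamma_2$. Theorem~\ref{thm:main}(b) with $\kappa=0$ gives $\bar S\le\frac\pi2K_G^{L-1}\bar\Gamma$.

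It remains to show that $\Pi\le\bar S$. Appendix A exhibits a feasible point of \eqref{eq:lmi} with $\tau>0$. By convexity, such points come arbitrarily close to the infimum. For such a point put $D_j=\diag(\tau_{ji})^{1/2}$. In \eqref{eq:lmi}, set all but one of $x,u_1,\dots,u_L$ to zero. This gives $\|D_1W_0\|_{2\to2}^2\le\max_i\nu_i$ and $\|D_{j+1}W_jD_j^{-1}\|_{2\to2}\le1$ for $j\ge1$. Hence $\Pi\le\bar S$.

Finally, replacing $W_j$ by $D_{j+1}W_jD_j^{-1}$ and $b_j$ by $D_jb_j$ leaves $f$ unchanged. The middle infimum therefore equals $\inf(\ell(f)+\lambda\Pi)$.
\end{proof}

\subsection{Non-equivalence and limits of approximation}

We next show that the constant loss per layer does occur. Both results below come from one family of networks, and their proofs are in Appendix B.

\begin{theorem}\label{thm:sharp}
Fix $\alpha<\beta$, $L\ge1$ and $p\in\{2,\infty\}$. Over plain scalar-output networks with $L$ layers and $\Gamma_p>0$,
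$$\sup\frac{S_p}{\Gamma_p}\ge\gamma_pK_G^{L-1}.$$
If $\alpha=-\beta$, the supremum equals $\gamma_pK_G^{L-1}$.
\end{theorem}

\begin{theorem}\label{thm:hard}
Fix rational $\alpha<\beta$. Put $e=L$ if $p=\infty$ and $e=L-1$ if $p=2$, and suppose that $e\ge1$. For plain scalar-output networks with $L$ layers, approximating $\Gamma_p$ within any fixed factor smaller than $(\pi/2)^e$ is NP-hard. Assuming the Unique Games Conjecture, the same holds for any fixed factor smaller than $K_G^{e}$.
\end{theorem}

In particular, for symmetric slopes and $\ell_\infty$ perturbations, the factor $K_G^L$ achieved by $S_\infty$ is optimal among polynomial-time algorithms under that conjecture. Table~\ref{tab:summary} collects the bounds.

\begin{table}[h]
\centering
\begin{tabular}{|c|c|c|c|}\hline
Network & Slopes & Lower bound & Upper bound\\\hline\hline
plain & $[-\beta,\beta]$ & $\gamma_pK_G^{L-1}$ & $\gamma_pK_G^{L-1}$\\\hline
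plain & $[0,\beta]$ & $\gamma_pK_G^{L-1}$ & $\gamma_p(K_G+\frac12)^{L-1}$\\\hline
with skip connections & $[\alpha,\beta]$ & $\gamma_pK_G^{L-1}$ & $\gamma_p(K_G+1)^{L-1}$\\\hline
\end{tabular}
\caption{The worst-case ratio $S_p/\Gamma_p$ over scalar-output networks with $L$ layers and arbitrary widths. Here $\gamma_2=\sqrt{\pi/2}$ and $\gamma_\infty=K_G$.}
\label{tab:summary}
\end{table}

\section{Robustification and regularization in recurrent networks}

\subsection{Model of uncertainty}

A recurrent network applies one layer of the form \eqref{eq:net} repeatedly, with a time-varying input in place of the bias. The difference between two trajectories driven by the same input satisfies
$$v_t=M(\Delta_t)v_{t-1},\qquad M(\Delta)=A+B\Delta C,\qquad\Delta_t\in\U.$$
The worst-case growth rate is the joint spectral radius
$$\rho=\lim_{t\to\infty}\ \max_{\Delta_1,\dots,\Delta_t\in\U}\|M(\Delta_t)\cdots M(\Delta_1)\|_{2\to2}^{1/t}.$$
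Taking slopes in $[-1,1]$ shows that every triple $(A,B,C)$ with square $A$ arises in this way. The model thus includes interval matrices, and every family $A+\sum_i\delta_ib_ic_i'$ with $|\delta_i|\le1$.

The standard certificate is the discrete-time multivariable circle criterion. Let $\hat\rho$ be the infimum of those $\gamma>0$ for which some $P\succ0$ and $\tau\ge0$ satisfy
\begin{equation}\label{eq:circle}
(Av+Bu)'P(Av+Bu)+\sum_i\tau_i\big((Cv)_i^2-u_i^2\big)\le\gamma^2\,v'Pv\qquad\text{for all }v,u.
\end{equation}

For general families of $n\times n$ matrices, a quadratic Lyapunov function determines the joint spectral radius only within a factor of $\sqrt n$ \cite{AS,BNT}. The matrix cube theorem \cite{BN} has a dimension-free constant, but it compares a semidefinite test with the best quadratic certificate, and not with the true growth rate.

\subsection{Results on equivalence}

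\begin{theorem}\label{thm:rec}
For every recurrent network, $\rho\le\hat\rho\le(K_G+\kappa)\rho$. For every slope interval, the ratio $\hat\rho/\rho$ comes arbitrarily close to $K_G$ or exceeds it on some plain networks.
\end{theorem}

The factor is below $2.29$ for plain ReLU networks and below $2.79$ in general. The upper bound is proved in Appendix A and the lower bound in Appendix B. The theorem concerns the growth rate; when $A\ne0$, it is not a bound on the size of the uncertainty that can be tolerated. When $A=0$, the result takes a simple and sharp form.

\begin{corollary}\label{cor:jsr}
For a real square matrix $W$, let $\rho(W,\U)$ be the joint spectral radius of $\{W\Delta:\Delta\in\U\}$. Then
$$\rho(W,\U)\le\inf_{D}\|DWD^{-1}\|_{2\to2}\le K_G\,\rho(W,\U),$$
where $D$ ranges over positive diagonal matrices. The constant $K_G$ is best possible.
\end{corollary}

\begin{proof}
The first inequality holds because $D$ commutes with $\Delta$. For the second, apply Theorem~\ref{thm:rec} with $A=0$, $B=W$, $C=I$ and $\kappa=0$. Suppose that \eqref{eq:circle} holds. Taking $v=0$ and then $u=0$ gives
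$$W'PW\preceq\diag(\tau)\preceq\gamma^2P.$$
Given $\tilde\gamma>\gamma$, put $D^2=\diag(\tau)+\varepsilon I$, with $\varepsilon>0$ so small that $D^2\preceq\tilde\gamma^2P$. Then $W'D^2W\preceq\tilde\gamma^2W'PW\preceq\tilde\gamma^2D^2$, and so $\|DWD^{-1}\|_{2\to2}\le\tilde\gamma$. Sharpness is shown in Appendix B.
\end{proof}

Corollary~\ref{cor:jsr} lies between two known results in robust control. Diagonal scaling is exact against time-varying perturbations that have memory \cite{Shamma}. Against constant complex diagonal perturbations, it can be conservative by an unbounded factor \cite{Treil}. Against real time-varying gains without memory, the worst-case factor is exactly Grothendieck's constant.

\section{Conclusion}

The exact penalty produced by robustifying a deep network is intractable, but its semidefinite substitute loses only a constant factor in each layer, regardless of width. Some constant loss per layer is unavoidable for efficient methods unless $\mathrm{P}=\mathrm{NP}$. The proof uses the fact that an adversary needs only the size of a signal and can choose its direction afresh. This reduces a multilinear problem to a sequence of bilinear ones.

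We have determined the worst-case loss per layer exactly when the slope interval is symmetric. For the ReLU we have only placed it in $[K_G,K_G+\frac12]$, and its exact value remains open.

\begin{thebibliography}{99}

\bibitem{AN} N.~Alon and A.~Naor, \emph{Approximating the cut-norm via Grothendieck's inequality}, SIAM Journal on Computing \textbf{35} (2006), 787--803.

\bibitem{AS} T.~Ando and M.-H. Shih, \emph{Simultaneous contractibility}, SIAM Journal on Matrix Analysis and Applications \textbf{19} (1998), 487--498.

\bibitem{BN} A.~Ben-Tal and A.~Nemirovski, \emph{On tractable approximations of uncertain linear matrix inequalities affected by interval uncertainty}, SIAM Journal on Optimization \textbf{12} (2002), 811--833.

\bibitem{BC} D.~Bertsimas and M.S. Copenhaver, \emph{Characterization of the equivalence of robustification and regularization in linear and matrix regression}, European Journal of Operational Research \textbf{270} (2018), 931--942.

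\bibitem{BNT} V.D. Blondel, Yu.~Nesterov, and J.~Theys, \emph{On the accuracy of the ellipsoid norm approximation of the joint spectral radius}, Linear Algebra and its Applications \textbf{394} (2005), 91--107.

\bibitem{BRS} J.~Bri\"et, O.~Regev, and R.~Saket, \emph{Tight hardness of the non-commutative Grothendieck problem}, Theory of Computing \textbf{13} (2017), no.~15.

\bibitem{CP} P.L. Combettes and J.-C. Pesquet, \emph{Lipschitz certificates for layered network structures driven by averaged activation operators}, SIAM Journal on Mathematics of Data Science \textbf{2} (2020), 529--557.

\bibitem{EL} L.~El Ghaoui and H.~Lebret, \emph{Robust solutions to least-squares problems with uncertain data}, SIAM Journal on Matrix Analysis and Applications \textbf{18} (1997), 1035--1064.

\bibitem{LipSDP} M.~Fazlyab, A.~Robey, H.~Hassani, M.~Morari, and G.J. Pappas, \emph{Efficient and accurate estimation of Lipschitz constants for deep neural networks}, NeurIPS, 2019.

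\bibitem{HLZ} S.~He, Z.~Li, and S.~Zhang, \emph{Approximation algorithms for homogeneous polynomial optimization with quadratic constraints}, Mathematical Programming \textbf{125} (2010), 353--383.

\bibitem{JD} M.~Jordan and A.G. Dimakis, \emph{Exactly computing the local Lipschitz constant of ReLU networks}, NeurIPS, 2020.

\bibitem{Krivine} J.-L. Krivine, \emph{Th\'eor\`emes de factorisation dans les espaces r\'eticul\'es}, S\'eminaire Maurey--Schwartz, 1973--74.

\bibitem{LRC} F.~Latorre, P.~Rolland, and V.~Cevher, \emph{Lipschitz constant estimation of neural networks via sparse polynomial optimization}, ICLR, 2020.

\bibitem{PG} D.~P\'erez-Garc\'ia, M.M. Wolf, C.~Palazuelos, I.~Villanueva, and M.~Junge, \emph{Unbounded violation of tripartite Bell inequalities}, Communications in Mathematical Physics \textbf{279} (2008), 455--486.

\bibitem{Pisier} G.~Pisier, \emph{Grothendieck's theorem, past and present}, Bulletin of the American Mathematical Society \textbf{49} (2012), 237--323.

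\bibitem{RS} P.~Raghavendra and D.~Steurer, \emph{Towards computing the Grothendieck constant}, SODA, 2009.

\bibitem{RSL} A.~Raghunathan, J.~Steinhardt, and P.~Liang, \emph{Certified defenses against adversarial examples}, ICLR, 2018.

\bibitem{Shamma} J.S. Shamma, \emph{Robust stability with time-varying structured uncertainty}, IEEE Transactions on Automatic Control \textbf{39} (1994), 714--724.

\bibitem{Sz} C.~Szegedy, W.~Zaremba, I.~Sutskever, J.~Bruna, D.~Erhan, I.~Goodfellow, and R.~Fergus, \emph{Intriguing properties of neural networks}, ICLR, 2014.

\bibitem{Treil} S.~Treil, \emph{The gap between complex structured singular value $\mu$ and its upper bound is infinite}, preprint.

\bibitem{VS} A.~Virmaux and K.~Scaman, \emph{Lipschitz regularity of deep neural networks: analysis and efficient estimation}, NeurIPS, 2018.

\bibitem{WPJ} Z.~Wang, G.~Prakriya, and S.~Jha, \emph{A quantitative geometric approach to neural-network smoothness}, NeurIPS, 2022.

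\bibitem{XCM} H.~Xu, C.~Caramanis, and S.~Mannor, \emph{Robust regression and Lasso}, IEEE Transactions on Information Theory \textbf{56} (2010), 3561--3574.

\end{thebibliography}

\section*{Appendix A}

This appendix contains the two arguments that pass from lifted trajectories to semidefinite certificates.

\begin{proof}[Proof of Proposition \ref{prop:lift}]
Apply \eqref{eq:lmi} to each column of a lifted trajectory and add the results. This gives $\|V_L\|_F^2\le\sum_i\nu_i\|X_i\|^2$. Every normalized trajectory therefore has $\|V_L\|_F\le S_p$.

For the converse, put $w=(x,u_1,\dots,u_L)$, and define symmetric matrices by $w'H_0w=\|v_L\|^2$ and $w'H_{ji}w=y_{ji}^2-u_{ji}^2$. When $p=2$ we may take all $\nu_i$ equal. In both cases $S_p^2$ is the value of a semidefinite program whose objective is bounded below by zero.

This program is strictly feasible. Since $y_j$ depends only on $x,u_1,\dots,u_{j-1}$, there is a constant $c>0$ with
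$$\|v_L\|^2\le c\|w\|^2,\qquad\|y_j\|^2\le c\Big(\|x\|^2+\sum_{k<j}\|u_k\|^2\Big).$$
Take $\tau_{ji}=\tau_j$, choosing $\tau_j>c(1+\sum_{k>j}\tau_k)$ for $j=L,\dots,1$ in that order. Then take $\nu_i>c(1+\sum_k\tau_k)$. With these choices $\tau>0$, and \eqref{eq:lmi} is strict for all $w\ne0$.

By strong duality there is a matrix $Z\succeq0$ with $\langle H_0,Z\rangle=S_p^2$ and $\langle H_{ji},Z\rangle\ge0$ for all $j,i$. Its $x$-block has trace one if $p=2$, and unit diagonal if $p=\infty$. Factor $Z=\Omega\Omega'$, and split the rows of $\Omega$ into blocks $X,U^1,\dots,U^L$. These blocks define a normalized lifted trajectory with $\|V_L\|_F=S_p$.
\end{proof}

\begin{proof}[Proof of the inequalities in Theorem \ref{thm:rec}]
Taking $u=\Delta Cv$ in \eqref{eq:circle} shows that every $M(\Delta)$ has norm at most $\gamma$ in the norm defined by $P$. Hence $\rho\le\hat\rho$.

Now fix $\gamma>(K_G+\kappa)\rho$. Let $S(t)$ be the value of $S_2$ for the network made of $t$ copies of the layer. Theorem~\ref{thm:main}(b) gives $\limsup_tS(t)^{1/t}\le(K_G+\kappa)\rho$, and so
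\begin{equation}\label{eq:slow}
S(t)<\gamma^t\qquad\text{for all large }t.
\end{equation}

For matrices $V,U$ with the same number of columns, write $V^+=AV+BU$. Let $\mathcal K$ be the set of pairs
$$\Big(V^+(V^+)'-\gamma^2VV',\ \big(\|(CV)_i\|^2-\|U_i\|^2\big)_i\Big)\qquad\text{with }\|V\|_F^2+\|U\|_F^2=1.$$
This set is a linear image of the positive semidefinite matrices of trace one, so it is compact and convex. Let $\mathcal C$ be the cone of pairs consisting of a positive semidefinite matrix and a nonnegative vector.

We claim that $\mathcal K$ and $\mathcal C$ are disjoint. Otherwise there is $(V,U)\ne0$ with
$$\|U_i\|\le\|(CV)_i\|\ \text{ for all }i,\qquad V^+(V^+)'\succeq\gamma^2VV'.$$
The first condition forces $V\ne0$, and we rescale so that $\|V\|_F=1$. We construct normalized lifted trajectories with $V_tV_t'\succeq\gamma^{2t}VV'$, starting from $V_0=V$.

Suppose that such a trajectory has been found up to time $t$, and write $V_tV_t'=\gamma^{2t}VV'+NN'$. Two matrices of the same size with the same Gram matrix differ by an orthogonal right factor. We may therefore pad with zero columns and rotate the whole trajectory so that $V_t=[\gamma^tV,\;N]$. The choice $U^{t+1}=[\gamma^tU,\;0]$ satisfies the row constraints, and it gives $V_{t+1}=[\gamma^tV^+,\;AN]$. Hence
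$$V_{t+1}V_{t+1}'\succeq\gamma^{2t}\,V^+(V^+)'\succeq\gamma^{2t+2}\,VV'.$$
By Proposition~\ref{prop:lift}, $S(t)\ge\gamma^t$ for every $t$. This contradicts \eqref{eq:slow} and proves the claim.

The cone $\mathcal C$ is closed and self-dual. Strict separation therefore gives $(P,\tau)\in\mathcal C$ whose inner product with every element of $\mathcal K$ is negative. By compactness, this remains true after a small positive multiple of the identity is added to $P$. Specializing to matrices with one column gives \eqref{eq:circle}, and so $\hat\rho\le\gamma$.
\end{proof}

\section*{Appendix B}

This appendix constructs a layer that loses a full Grothendieck factor and whose output can be fed into another copy of itself.

Let $G\in\R^{m\times n}$ be nonzero, and fix an output dimension $k$. The layer $\mathcal L(G)$ has $2mk$ neurons, indexed by $(a,b,\pm)$ with $a\le m$ and $b\le k$. It is given by $E=0$ and
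$$(Cv)_{(a,b,\pm)}=(Gv)_a,\qquad (Fz)_b=\frac1{2r}\sum_a\big(z_{(a,b,+)}-z_{(a,b,-)}\big).$$
Then $FC=0$, and so $A=0$ for every slope interval. Moreover,
$$(M(\Delta)v)_b=\sum_a\delta_{ab}(Gv)_a,\qquad\delta_{ab}=\tfrac12\big(\Delta_{(a,b,+)}-\Delta_{(a,b,-)}\big),$$
where the numbers $\delta_{ab}$ range independently over $[-1,1]$. It follows that
\begin{equation}\label{eq:cube}
\{M(\Delta)v:\Delta\in\U\}=\{w\in\R^k:\|w\|_\infty\le\|Gv\|_1\}.
\end{equation}

In a lifted trajectory, let $Q$ be any matrix with $k$ rows of norm at most $1$. The choice $U_{(a,b,\pm)}=\pm\|(GV)_a\|\,Q_b$ is admissible, and it realizes the step
\begin{equation}\label{eq:liftstep}
V\ \longmapsto\ \Big(\sum_a\|(GV)_a\|\Big)\,Q.
\end{equation}
We pad matrices with zero columns wherever necessary. If $k=n$ and $Q$ attains $\sdp(G)$, then \eqref{eq:liftstep} sends $cQ$ to $c\,\sdp(G)\,Q$ for every $c>0$.

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
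For $p=\infty$, compose $L$ copies of $\mathcal L(G)$. The last copy has output dimension $1$, and the others have output dimension $n$. By \eqref{eq:cube}, $\Gamma_\infty=\|G\|_{\infty\to1}^L$. By \eqref{eq:liftstep} and Proposition~\ref{prop:lift}, starting from $X=Q$, we have $S_\infty\ge\sdp(G)^L$. Taking the supremum over $G$ gives $K_G^L$.

For $p=2$, use a matrix $\tilde G\in\R^{\tilde m\times d}$ with unit rows in the first layer, and start the lifted trajectory from $X=I/\sqrt d$. The same argument gives
$$\Gamma_2=\|\tilde G\|_{2\to1}\,\|G\|_{\infty\to1}^{L-1},\qquad S_2\ge\frac{\tilde m}{\sqrt d}\,\sdp(G)^{L-1}.$$
Draw the rows of $\tilde G$ as independent copies of a uniform unit vector $\omega\in\R^d$. By the uniform law of large numbers on the sphere, $\|\tilde G\|_{2\to1}/\tilde m\to\E|\omega_1|$ almost surely as $\tilde m\to\infty$. Since $\sqrt d\,\E|\omega_1|\to\sqrt{2/\pi}$ as $d\to\infty$, the supremum of $S_2/\Gamma_2$ is at least $\sqrt{\pi/2}\,K_G^{L-1}$.

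When $\alpha=-\beta$ we have $\kappa=0$, and Theorem~\ref{thm:main}(a) gives the matching upper bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hard}]
We use two published results. Approximating $\|G\|_{\infty\to1}$ within any fixed factor smaller than $\pi/2$ is NP-hard, even for positive semidefinite $G$ \cite{BRS}. Assuming the Unique Games Conjecture, it is NP-hard within any fixed factor smaller than $K_G$ \cite{RS}.

Use the networks of the preceding proof, with $\tilde G$ equal to the $1\times1$ matrix $(1)$ when $p=2$. They can be built from $G$ in polynomial time, and they satisfy $\Gamma_p=\|G\|_{\infty\to1}^{e}$. An approximation of $\Gamma_p$ within a factor $c^e$ thus gives an approximation of $\|G\|_{\infty\to1}$ within a factor $c$.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:rec} and Corollary \ref{cor:jsr}]
Use $\mathcal L(G)$, with $k=n$, as the recurrent layer. By \eqref{eq:cube}, $\rho=\|G\|_{\infty\to1}$. By \eqref{eq:liftstep}, there is a lifted trajectory with $V_t=\sdp(G)^tQ$. Summing \eqref{eq:circle} over columns gives
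$$\operatorname{Tr}(V_{t+1}'PV_{t+1})\le\gamma^2\operatorname{Tr}(V_t'PV_t).$$
Hence $\hat\rho\ge\sdp(G)$, and the supremum of $\hat\rho/\rho$ is at least $K_G$.

For the corollary, put $W=CB$ for this layer. Regrouping products shows that $\rho(W,\U)=\rho=\|G\|_{\infty\to1}$. The same lifted trajectory satisfies $Y^{t+1}=WU^t$ and $Y^{t+1}=\sdp(G)\,Y^t\ne0$. For every positive diagonal $D$, the row constraints give $\|DU^t\|_F\le\|DY^t\|_F$. Therefore
$$\sdp(G)\,\|DY^t\|_F=\|DWU^t\|_F\le\|DWD^{-1}\|_{2\to2}\,\|DY^t\|_F.$$
Thus $\inf_D\|DWD^{-1}\|_{2\to2}\ge\sdp(G)$, and taking the supremum over $G$ shows that $K_G$ cannot be reduced.
\end{proof}

\end{document}
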